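\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Projections of carpets with dependent bases]{Projections of Bedford--McMullen carpets\\ with multiplicatively dependent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimensions of all projections of Bedford--McMullen carpets with multiplicatively dependent bases, and of their self-affine measures, which answers a question of Fraser. We also characterize the exceptional directions and obtain the Minkowski dimension for rational slopes.
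\end{abstract}
\maketitle

\section{Introduction}

By Marstrand's theorem \cite{Mar}, almost every projection of a planar Borel set $E$ onto a line has Hausdorff dimension $\min\{1,\dim_HE\}$. For dynamically defined sets, one wants to know which directions are exceptional and what the dimension is in those directions (cf. \cite{Fal70}). For the one-dimensional Sierpi\'nski gasket, Kenyon \cite{Ken} treated the rational slopes, and Hochman \cite{Hoc} proved Furstenberg's conjecture that no irrational slope is exceptional.

The basic non-conformal examples are the \emph{Bedford--McMullen carpets}. Let $2\le m<n$ be integers and let $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ with $|D|\ge2$. For $\omega=((a_k,c_k))_{k\ge1}\in D^{\N}$, put
\[
\Pi\omega=\Big(\sum_{k\ge1}a_km^{-k},\ \sum_{k\ge1}c_kn^{-k}\Big),\qquad K=\Pi(D^{\N}).
\]
A positive probability vector $w$ on $D$ gives a Bernoulli measure $\PP=w^{\N}$ and a \emph{self-affine measure} $\mu=\Pi\PP$. Write $D_a=\{c:(a,c)\in D\}$ and $\A=\{a:D_a\ne\emptyset\}$, let $w'$ be the marginal of $w$ on $\A$, and put $\theta=\log n/\log m$. Bedford \cite{Bed} and McMullen \cite{McM} computed the Hausdorff and Minkowski dimensions
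\[
\dim_HK=\log_m\sum_{a\in\A}|D_a|^{1/\theta},\qquad
\dim_MK=\log_m|\A|+\log_n\frac{|D|}{|\A|}.
\]
The projections of $K$ and $\mu$ to the two axes are self-similar, with the open set condition. So we only consider
\[
\pi(x,y)=ux+vy,\qquad uv\ne0,
\]
and we call $v/u$ the \emph{slope} of $\pi$. For independent bases the answer is known.

\begin{theorem}[Ferguson, Jordan and Shmerkin \cite{FJS}; Ferguson, Fraser and Sahlsten \cite{FFS}]\label{thm:old}
If $\theta\notin\mathbb{Q}$, then for every such $\pi$,
\[
\dim_H\pi K=\min\{1,\dim_HK\}\quad\text{and}\quad\dim_H\pi\mu=\min\{1,\dim_H\mu\}.
\]
\end{theorem}

Later projection theorems for self-affine sets also exclude dependent bases. Py\"or\"al\"a \cite{Pyo} treats diagonal systems under an irrationality condition, and B\'ar\'any, K\"aenm\"aki and Kolossv\'ary \cite{BKK} treat strongly irreducible systems. Wu \cite{Wu} needs no arithmetic assumption: he shows that an ergodic CP-distribution in the plane has at most countably many exceptional directions. His theorem does not say which directions these are, or what the dimension is there. Fraser \cite[Section 8]{Fra} asked for the Hausdorff dimensions of the projections of $K$ and $\mu$ when $\theta\in\mathbb{Q}$.

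In this paper we answer that question. From now on, $p<q$ are positive integers, not necessarily coprime, with
\[
m^q=n^p=:B,\qquad\text{so that }\theta=q/p.
\]
Logarithms and Shannon entropies $H$ are taken to base $B$ unless another base is shown. The measure $\mu$ is exact dimensional with $\dim\mu=pH(w)+(q-p)H(w')$, see \cite{KP}. We put $U=|u|+|v|$. A rational slope is always represented by integers $u,v$.

For rational slopes, the dimensions are expressed through a sequence of finite sets. Fix $r\ge1$ and let
\[
\ell_i=p^{r-i}q^i\quad(0\le i\le r),\qquad \lambda_i=\ell_{i-1}/p=\ell_i/q\quad(1\le i\le r).
\]
Write $[a_1\cdots a_l]_m=\sum_ja_jm^{l-j}$, and similarly for base $n$. A word in $D^l$ is written as a pair $(a,c)$ of words of length $l$. Put $\Gamma_r=\prod_{i=1}^r\Z/B^{\lambda_i}\Z$ and define $\Psi_r:D^{\ell_0}\times\cdots\times D^{\ell_r}\to\Gamma_r$ by
\[
\Psi_r\big((a^i,c^i)_{i=0}^r\big)=\big(u[a^i]_m+v[c^{i-1}]_n \bmod B^{\lambda_i}\big)_{i=1}^r .
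\]
Let $\Omega_r$ be the image of $\Psi_r$. Let $\nu_r$ be the law of $\Psi_r$ when all letters are independent with law $w$.

\begin{theorem}[Minkowski dimension and projected measures]\label{thm:M}
Let $u,v$ be nonzero integers and $\varepsilon_r=q^{-r}\big(p^r+r(q-p)\log U\big)$.
\begin{enumerate}
\item The Minkowski dimension of $\pi K$ exists, and for every $r\ge1$,
\[
\Big|\dim_M\pi K-\frac{q-p}{q^r}\log|\Omega_r|\Big|\le\varepsilon_r .
\]
\item The measure $\pi\mu$ is exact dimensional, and for every $r\ge1$,
\[
\Big|\dim\pi\mu-\frac{q-p}{q^r}H(\nu_r)\Big|\le\varepsilon_r .
\]
\end{enumerate}
\end{theorem}

Note that $\varepsilon_r\to0$ exponentially. Next, define a function $t$ on the prefixes of elements of $\Omega_r$ by $t=1$ on $\Omega_r$ and
\begin{equation}\label{eq:t}
t(z_1\cdots z_{i-1})^{\lambda_i}=\sum_{z_i}t(z_1\cdots z_i)^{\lambda_i}\qquad(1\le i\le r),
\end{equation}
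where the sum is over the $z_i$ for which $z_1\cdots z_i$ is a prefix. Put $h_r=\log t(\emptyset)$.

\begin{theorem}[Hausdorff dimension]\label{thm:H}\leavevmode
\begin{enumerate}
\item If $u,v$ are nonzero integers, then $\dim_H\pi K=\lim_{r\to\infty}h_r/r$. More precisely, for every $r\ge1$,
\[
\frac{h_r-2\log U}{r+1}\le\dim_H\pi K\le\frac{h_r+p+2\log U}{r}.
\]
\item If $v/u$ is irrational, then $\dim_H\pi K=\min\{1,\dim_HK\}$, and $\pi\mu$ is exact dimensional with $\dim\pi\mu=\min\{1,\dim\mu\}$.
\end{enumerate}
\end{theorem}

By the formula of Kenyon and Peres \cite{KP}, $h_r$ is the Hausdorff dimension of the Sierpi\'nski sponge in $[0,1]^r$ with bases $B^{\lambda_1},\dots,B^{\lambda_r}$ and digit set $\Omega_r$. So the dimension of a rational projection is the dimension per coordinate of a sequence of sponges. The error bounds make it computable to any precision. We do not determine the Minkowski dimension for irrational slopes.

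It remains to say which rational slopes are exceptional. For $\alpha\in\A^l$, write $D_\alpha=D_{\alpha_1}\times\cdots\times D_{\alpha_l}$. We say that $\pi$ has an \emph{exact overlap} of length $L$ if, for some $\alpha\in\A^{pL}$, there are distinct pairs $(a,c),(a',c')\in\A^{qL}\times D_\alpha$ with
\begin{equation}\label{eq:overlap}
u[a]_m+v[c]_n=u[a']_m+v[c']_n .
\end{equation}
For integers $u,v$ and $\T=\mathbb{R}/\Z$, define $\Phi_r:K^{r+1}\to\T^r$ by
\[
\Phi_r\big((x_i,y_i)_{i=0}^r\big)=(ux_i+vy_{i-1}\bmod 1)_{i=1}^r .
\]

\begin{theorem}[Exceptional slopes]\label{thm:E}
Let $u,v$ be nonzero integers.
\begin{enumerate}
\item Each of the equalities
\[
\dim_H\pi K=\dim_HK,\qquad\dim_M\pi K=\dim_MK,\qquad\dim\pi\mu=\dim\mu
\]
holds if and only if $\pi$ has no exact overlap. If there is an exact overlap, then there is one of length less than $2U$.
\item Each of the equalities $\dim_H\pi K=1$ and $\dim_M\pi K=1$ holds if and only if $\Phi_r$ is onto for every $r\ge1$.
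\item We have $\dim\pi\mu=1$ if and only if $\Phi_r$ maps $\mu^{r+1}$ to Haar measure for every $r\ge1$.
\end{enumerate}
\end{theorem}

Thus a nonzero slope is exceptional for $K$ exactly when it is rational, it has an exact overlap, and some $\Phi_r$ is not onto. Two consequences involve only the numbers of digits in the rows and columns. Recall from \cite{Mac} that the Assouad dimension of $K$ is $\dim_AK=\log_m|\A|+\log_n\max_a|D_a|$.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item If $\dim_HK\le1<\dim_AK$, then a nonzero slope is exceptional for $K$ if and only if it is rational.
\item If $D$ meets every column, or meets every row, then $\dim_H\pi K=1$ for every nonzero slope.
\end{enumerate}
\end{corollary}

The methods used for Theorem \ref{thm:old} and for self-similar sets do not reach the rational slopes, for two reasons.

\textbf{1}. When $\theta$ is irrational, magnifying $K$ changes the slope by an irrational rotation on a logarithmic scale, and Marstrand's theorem can be averaged along the orbit. When $\theta$ is rational, the same slope returns at every scale $B^{-N}$.

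\textbf{2}. A rational projection of a self-similar carpet is a self-similar set with integer digits. Here the two coordinates of the letter $(a_k,c_k)$ act at the different scales $m^{-k}$ and $n^{-k}$. So the digits of a point of $\pi K$ near position $j$ are coupled with those near position $\theta j$, and also with their neighbors through carries.

We deal with this coupling by cutting the positions into finite chains of blocks $J,\theta J,\dots,\theta^{r-1}J$. Distinct chains can be made independent, and carries cost a bounded factor per block. Products of optimal measures over chains were used for multiplicative subshifts by Kenyon, Peres and Solomyak \cite{KPS}. A version for finite chains, with constraints between the positions $pk+a$ and $qk+b$, is due to Ban, Hu, Lai and Liao \cite{BHLL}. For irrational slopes we combine a theorem of Saglietti, Shmerkin and Solomyak \cite{SSS} with the local entropy averages of Hochman and Shmerkin \cite{HS}.

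Sections \ref{sec:M}, \ref{sec:H} and \ref{sec:E} prove Theorems \ref{thm:M}, \ref{thm:H} and \ref{thm:E}. Section \ref{sec:ex} treats a projection that is itself a multiplicative subshift and has dimensions in closed form.

\section{Proof of Theorem \ref{thm:M}}\label{sec:M}

For an interval of integers $J=(i,j]=\{i+1,\dots,j\}$, write $pJ=(pi,pj]$ and $qJ=(qi,qj]$. For $\omega\in D^\N$, define
\[
Z_J=u\big[a|_{qJ}\big]_m+v\big[c|_{pJ}\big]_n,\qquad Z_N=Z_{(0,N]},\qquad Q_N=\big(a|_{(0,qN]},\,c|_{(0,pN]}\big).
\]
The value of $Q_N$ places $\Pi\omega$ in a square of side $B^{-N}$, and it determines $Z_N$. For all real $u,v$ we have
\begin{align}
Z_{(i,k]}&=B^{k-j}Z_{(i,j]}+Z_{(j,k]}\qquad(i\le j\le k),\label{eq:concat}\\
\pi\Pi\omega&\in B^{-N}(Z_N+\Lambda),\label{eq:pos}
\end{align}
where $\Lambda=\pi([0,1]^2)$ is an interval of length $U$ containing $0$.

When $u,v$ are integers, put $\bar Z_J=Z_J\bmod B^{|J|}$. By \eqref{eq:pos}, the condition that $\pi\Pi\omega$ lies in a given interval of length $B^{-N}$ leaves at most $U+2$ values for $Z_N$. The next lemma controls the carries.

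\begin{lemma}\label{lem:carry}
Let $u,v$ be nonzero integers and let $J_1,\dots,J_s\subseteq(0,N]$ be intervals.
\begin{enumerate}
\item Given $\bar Z_J$, there are at most $U$ possible values of $Z_J$.
\item Given $Z_N$, there are at most $U^s$ possible values of $(\bar Z_{J_l})_{l=1}^s$.
\item Suppose that the $J_l$ partition $(N',N]$. Given $(\bar Z_{J_l})_{l=1}^s$, there are at most $U^{s+1}B^{N'}$ possible values of $Z_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $Z_J$ lies in a fixed interval of length $U(B^{|J|}-1)$, hence in a fixed set of $UB^{|J|}$ consecutive integers. This gives (1).

Let $J_l=(i,j]$. By \eqref{eq:concat}, $Z_N$ determines $\bar Z_{(j,N]}$. So there are at most $U$ choices for $Z_{(j,N]}$. Each choice determines $Z_j$, and hence $\bar Z_{(i,j]}$. This gives (2).

Finally, $Z_N$ is determined by the $Z_{J_l}$ and by $Z_{N'}$, which has at most $UB^{N'}$ values. This gives (3).
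\end{proof}

We also use the following form of the mass distribution principle and its converse, see \cite[Chapter 10]{FalT}.

\begin{lemma}\label{lem:mass}
Let $\PP'$ be a Borel probability measure on $D^\N$ and let $\nu=\pi\Pi\PP'$.
\begin{enumerate}
\item Suppose that for every $\delta>0$ there are a Borel set $G$ with $\PP'(G)>1-\delta$, a constant $C$ and an integer $L\ge1$ such that
\[
\PP'\big(G\cap\{\pi\Pi\omega\in V\}\big)\le CB^{-(d-\delta)N}
\]
for all large multiples $N$ of $L$ and all intervals $V$ of length $B^{-N}$. Then $\dim_H\pi K\ge d$, and the lower local dimension of $\nu$ is at least $d$ almost everywhere.
\item If $\nu$ is carried by a countable union of sets of upper Minkowski dimension at most $d$, then its upper local dimension is at most $d$ almost everywhere.
\end{enumerate}
\end{lemma}

We now define the chains. Fix $r$. For $k\ge1$, let
\[
J_i(k)=\big(k\lambda_i,(k+1)\lambda_i\big]\quad(1\le i\le r),\qquad
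I_i(k)=\big(k\ell_i,(k+1)\ell_i\big]\quad(0\le i\le r).
\]
Since $pJ_i(k)=I_{i-1}(k)$ and $qJ_i(k)=I_i(k)$, we have
\begin{equation}\label{eq:xi}
\xi(k):=\big(\bar Z_{J_i(k)}\big)_{i=1}^r=\Psi_r\big(\omega|_{I_0(k)},\dots,\omega|_{I_r(k)}\big)\in\Omega_r .
\end{equation}
Let $M\ge1$ and let $k$ run over the $(q-p)M$ integers with $pM\le k<qM$. Then
\begin{equation}\label{eq:tile}
\bigsqcup_kJ_i(k)=(M\ell_{i-1},M\ell_i],\qquad\bigsqcup_kI_i(k)=(pM\ell_i,qM\ell_i].
\end{equation}
As $q\ell_i=p\ell_{i+1}$, all these $I_i(k)$ are disjoint. Hence the array $\Xi_M=(\xi(k))_{pM\le k<qM}$ takes every value in $\Omega_r^{(q-p)M}$. Under $\PP$, its entries are independent with law $\nu_r$.

\begin{proof}[Proof of Theorem \ref{thm:M}]
Fix $r$, and put $N=Mq^r$ and $s=r(q-p)M$. By \eqref{eq:tile}, the $s$ blocks $J_i(k)$ partition $(Mp^r,N]$. Moreover,
\begin{equation}\label{eq:eps}
U^s\le U^sB^{Mp^r}=B^{\varepsilon_rN}.
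\end{equation}

\textbf{(1)} By Lemma \ref{lem:carry} and \eqref{eq:eps}, the number of values of $Z_N$ lies between
\[
B^{-\varepsilon_rN}|\Omega_r|^{(q-p)M}\quad\text{and}\quad UB^{\varepsilon_rN}|\Omega_r|^{(q-p)M}.
\]
By \eqref{eq:pos}, this number is comparable to the covering number of $\pi K$ at scale $B^{-N}$. Let $M\to\infty$. Both the lower and the upper Minkowski dimension are then within $\varepsilon_r$ of $(q-p)q^{-r}\log|\Omega_r|$. Since $\varepsilon_r\to0$, they coincide.

\textbf{(2)} Put $d_r=(q-p)q^{-r}H(\nu_r)$. By Hoeffding's inequality and the Borel--Cantelli lemma,
\[
-\frac1N\sum_{pM\le k<qM}\log\nu_r(\xi(k))\longrightarrow d_r\qquad\PP\text{-almost surely}.
\]
Let $G$ be the set on which the left side is within $\delta$ of $d_r$ for all $M\ge M_0$. Then $\PP(G)\to1$ as $M_0\to\infty$. For $M\ge M_0$, every value of $\Xi_M$ that occurs on $G$ has probability between $B^{-(d_r+\delta)N}$ and $B^{-(d_r-\delta)N}$.

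If $V$ has length $B^{-N}$, then Lemma \ref{lem:carry}(2) and \eqref{eq:eps} give
\[
\PP\big(G\cap\{\pi\Pi\omega\in V\}\big)\le(U+2)B^{-(d_r-\varepsilon_r-\delta)N}.
\]
On the other hand, $\Xi_M$ takes at most $B^{(d_r+\delta)N}$ values on $G$. By Lemma \ref{lem:carry}(3), the upper Minkowski dimension of $\pi\Pi(G)$ is at most $d_r+\varepsilon_r+\delta$. By Lemma \ref{lem:mass}, both local dimensions of $\pi\mu$ are within $\varepsilon_r$ of $d_r$ almost everywhere. This holds for every $r$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:H}}\label{sec:H}

For integers $u,v$, the recursion \eqref{eq:t} defines a probability measure $\rho$ on $\Omega_r$ with conditional probabilities
\[
\rho(z_i\mid z_1\cdots z_{i-1})=\Big(\frac{t(z_1\cdots z_i)}{t(z_1\cdots z_{i-1})}\Big)^{\lambda_i}.
\]
Write $\rho(z_1\cdots z_i)$ for the mass of a prefix, and put $1/\lambda_{r+1}=0$. Telescoping and summation by parts show that for \emph{every} $z\in\Omega_r$,
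\begin{equation}\label{eq:tel}
h_r=-\sum_{i=1}^r\frac{\log\rho(z_i\mid z_1\cdots z_{i-1})}{\lambda_i}
=-\sum_{i=1}^r\Big(\frac1{\lambda_i}-\frac1{\lambda_{i+1}}\Big)\log\rho(z_1\cdots z_i).
\end{equation}
Note also that
\begin{equation}\label{eq:lam}
\sum_{i=1}^r\frac1{\lambda_i}\le\sum_{i\ge1}q^{1-i}\le2 .
\end{equation}

In \eqref{eq:tile}, all chains start near the same position. That is of no use for a lower bound on the Hausdorff dimension, which has to hold at all scales. We therefore spread the starting points evenly, as in a Rokhlin tower.

\begin{proposition}[Lower bound]\label{prop:low}
If $u,v$ are nonzero integers, then for every $r\ge1$,
\[
\dim_H\pi K\ge\frac{h_r-2\log U}{r+1}.
\]
\end{proposition}

\begin{proof}
(i) \emph{Disjoint chains.} Take a large integer $g\equiv1\pmod{r+1}$. Put $\beta=\theta^{1/g}$, and let $E_j$ be the real interval $(\beta^j,\beta^{j+1}]$. Let $R$ be the set of $k\ge1$ such that the real interval $(k,k+1]$ lies in some $E_j$ with $j\equiv0\pmod{r+1}$. For such $k$ and $j$,
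\[
I_i(k)\subseteq\ell_0\theta^iE_j=\ell_0E_{j+ig},\qquad j+ig\equiv i\pmod{r+1}.
\]
Hence the intervals $I_i(k)$, for $k\in R$ and $0\le i\le r$, are pairwise disjoint.

If $x$ is a power of $\beta^{r+1}$, then $|R\cap[1,x]|=\kappa x+O(\log x)$, where $\kappa=(\beta-1)/(\beta^{r+1}-1)$. So the lower and upper densities of $R$ lie between
\[
\kappa_-=\kappa\beta^{-(r+1)}\quad\text{and}\quad\kappa_+=\kappa\beta^{r+1}.
\]
Both numbers tend to $1/(r+1)$ as $g\to\infty$.

(ii) \emph{The measure.} Fix a right inverse of $\Psi_r$ on $\Omega_r$. For each $k\in R$, independently, pick an element of $\Omega_r$ with law $\rho$ and write its chosen preimage on $I_0(k),\dots,I_r(k)$. Put a fixed letter of $D$ at all other places. Let $\PP'$ be the law of the resulting $\omega$. By \eqref{eq:xi}, the $\xi(k)$ with $k\in R$ are independent with law $\rho$.

(iii) \emph{The mass of an interval.} For $N\ge1$, consider the array of all $\xi_i(k)$ with $k\in R$ and $J_i(k)\subseteq(0,N]$, that is, with $(k+1)\lambda_i\le N$. By \eqref{eq:lam}, the number of its entries is $s(N)\le2\kappa_+N+o(N)$. For each $k$, the indices $i$ that occur form an initial segment. So the observed value of the array has probability $B^{-Y(N)}$, where
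\[
Y(N)=-\sum_{i=1}^r\ \sum_{k\in R,\ k+1\le N/\lambda_i}\log\rho\big(\xi_i(k)\mid\xi_1(k)\cdots\xi_{i-1}(k)\big).
\]
For fixed $i$, the terms $-\log\rho(\cdot\mid\cdot)$ are nonnegative, bounded, independent and identically distributed. The strong law of large numbers and \eqref{eq:tel} give $\liminf_NY(N)/N\ge\kappa_-h_r$ almost surely.

Let $G$ be the set on which $Y(N)\ge(\kappa_-h_r-\delta)N$ for all $N\ge N_*$. Then $\PP'(G)\to1$ as $N_*\to\infty$. By Lemma \ref{lem:carry}(2), for $N\ge N_*$ and every interval $V$ of length $B^{-N}$,
\[
\PP'\big(G\cap\{\pi\Pi\omega\in V\}\big)\le(U+2)U^{s(N)}B^{-(\kappa_-h_r-\delta)N}.
\]
Lemma \ref{lem:mass} gives $\dim_H\pi K\ge\kappa_-h_r-2\kappa_+\log U$. Now let $g\to\infty$.
\end{proof}

For irrational slopes we need the following special case of \cite[Theorems 1.2 and 1.3]{SSS}, which extend Hochman's theorem \cite{Hoc} to random self-similar measures.

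\begin{lemma}[Saglietti, Shmerkin and Solomyak]\label{lem:SSS}
Let $\mathcal I$ be a finite set. For each $\alpha\in\mathcal I$, let $\zeta_\alpha$ be a probability measure on $\mathbb{R}$ whose support is finite and has at least two points. Let $\alpha^1,\alpha^2,\dots$ be independent and identically distributed, with full support on $\mathcal I$. Given this sequence, let $\eta$ be the law of $\sum_{j\ge1}e_jB^{-j}$, where the $e_j$ are independent with laws $\zeta_{\alpha^j}$.

Suppose that there is a constant $C$ such that, for infinitely many $N$ and all $\alpha^1,\dots,\alpha^N$, distinct elements $e$ of $\prod_{j\le N}\operatorname{supp}\zeta_{\alpha^j}$ give sums $\sum_{j\le N}e_jB^{-j}$ at distance at least $B^{-CN}$. Then almost surely $\eta$ is exact dimensional, with dimension $\min\{1,\EE H(\zeta_{\alpha^1})\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:H}]
\textbf{(1)} By Proposition \ref{prop:low}, only the upper bound remains. The limit formula then follows from the two bounds. The argument below uses a telescoping sum over scales, as in \cite{McM,KPS}.

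Fix $r$ and $M$. Put $N_i=M\ell_i$ and $s_i=i(q-p)M$. By \eqref{eq:tile}, the $s_i$ blocks $J_j(k)$ with $j\le i$ and $pM\le k<qM$ partition $(N_0,N_i]$. For $\omega\in D^\N$, let
\[
Y_i=-\sum_{pM\le k<qM}\log\rho\big(\xi_1(k)\cdots\xi_i(k)\big).
\]
We have $1/\lambda_i-1/\lambda_{i+1}\ge(q-p)/\ell_i$ for $1\le i\le r$, with equality for $i<r$. Summing \eqref{eq:tel} over $k$ therefore gives $\sum_{i=1}^rY_i/N_i\le h_r$. Furthermore,
\[
\sum_{i=1}^r\frac{N_0}{N_i}\le\frac1{\theta-1}\le p,\qquad
\sum_{i=1}^r\frac{s_i}{N_i}\le(q-1)\sum_{i\ge1}iq^{-i}\le2 .
\]
Put $d=(h_r+p+2\log U)/r$. It follows that for every $\omega$ there is $i\in\{1,\dots,r\}$ with
\begin{equation}\label{eq:good}
Y_i+N_0+s_i\log U\le dN_i .
\end{equation}

Fix $i$. The numbers $B^{-Y_i}$ form a probability vector on the arrays $(\xi_1(k)\cdots\xi_i(k))_k$. So at most $B^{dN_i-N_0}U^{-s_i}$ arrays satisfy \eqref{eq:good}. By Lemma \ref{lem:carry}(3), they give at most $UB^{dN_i}$ values of $Z_{N_i}$. By \eqref{eq:pos}, $\pi K$ is thus covered by $r$ families of intervals, the $i$th having at most $UB^{dN_i}$ members, each of length $UB^{-N_i}$. Letting $M\to\infty$, we obtain $\mathcal H^d(\pi K)\le rU^{1+d}$. Hence $\dim_H\pi K\le d$.

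\textbf{(2)} We may assume that $u=1$ and $v$ is irrational. Put $d=\min\{1,\dim\mu\}$. Since $\pi$ is Lipschitz, the upper local dimension of $\pi\mu$ is at most $d$ almost everywhere. We show that the lower local dimension is at least $d$. The assertion on $K$ then follows by taking McMullen's weights
\begin{equation}\label{eq:McM}
w(a,c)=\frac{|D_a|^{1/\theta-1}}{\sum_{a'\in\A}|D_{a'}|^{1/\theta}},
\end{equation}
for which $\dim\mu=\dim_HK$.

(i) \emph{The entropy of one block.} Let $\mathcal I=\A^p$, with law $(w')^p$. For $\alpha\in\A^p$, let $\zeta_\alpha$ be the law of $[a]_m+v[c]_n$. Here $a\in\A^q$ has law $(w')^q$, and $c\in D_\alpha$ is independent of $a$ and has law $\prod_jw(\alpha_j,c_j)/w'(\alpha_j)$. As $v$ is irrational, distinct pairs $(a,c)$ give distinct points. So $\zeta_\alpha$ has at least two atoms, and
\[
\EE H(\zeta_{\alpha^1})=qH(w')+p\big(H(w)-H(w')\big)=\dim\mu .
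\]

Two distinct words of length $N$ give sums that differ by $B^{-N}|k+vk'|$, where $(k,k')\in\Z^2\setminus\{0\}$ and $|k'|<B^N$. Let $b\ge B$ be the denominator of a continued fraction convergent of $v$, and choose $N$ with $B^N\le b<B^{N+1}$. By the best approximation property, $|k+vk'|\ge1/(2b)$ whenever $(k,k')\ne0$ and $|k'|<b$. So the sums are $\frac12B^{-2N-1}$-separated for infinitely many $N$. By Lemma \ref{lem:SSS}, $\eta$ has exact dimension $d$ almost surely.

Let $\mathcal D_L$ be the partition of $\mathbb R$ into the intervals $B^{-L}[j,j+1)$. Exact dimension equals entropy dimension \cite{FLR}, so bounded convergence gives $\EE H(\eta,\mathcal D_L)/L\to d$.

Now let $J$ be a block of length $L$ with $pJ\cap qJ=\emptyset$. Given $a|_{pJ}$, the variable $Z_J$ has the law of $B^L\sum_{j\le L}e_jB^{-j}$, with $\alpha^1\cdots\alpha^L=a|_{pJ}$. This sum differs from $B^L\sum_{j\ge1}e_jB^{-j}$ by at most $U$. Hence
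\[
f(L):=H\big(\lfloor Z_J\rfloor\ \big|\ a|_{pJ}\big)=\EE H(\eta,\mathcal D_L)+O(1),\qquad\text{and}\qquad f(L)/L\to d .
\]

(ii) \emph{Averaging over blocks.} This step is a form of the local entropy averages of \cite{HS}. Fix $L$, and put $J^i=((i-1)L,iL]$ and $W_i=\lfloor Z_{J^i}\rfloor$. Let $P_i$ be the conditional probability, given $Q_{(i-1)L}$, of the observed value of $W_i$.

For $i>q$ we have $pJ^i\subseteq(0,q(i-1)L]$. So $Q_{(i-1)L}$ contains $a|_{pJ^i}$, and the conditional law of $W_i$ depends on $Q_{(i-1)L}$ only through this word. Therefore the variables $-\log P_i$, $i>q$, are bounded and identically distributed, with mean $f(L)$. The $i$th one is a function of $\omega|_{pJ^i\cup qJ^i}$, so it is independent of all but boundedly many of the others. The partial sums thus have variance $O(k)$. Chebyshev's inequality along the squares, together with boundedness, gives
\[
-\frac1k\sum_{q<i\le k}\log P_i\longrightarrow f(L)\qquad\PP\text{-almost surely}.
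\]
Let $G$ be the set on which the left side is at least $f(L)-\delta$ for all $k\ge k_0$. Then $\PP(G)\to1$ as $k_0\to\infty$.

Let $V$ be an interval of length $B^{-kL}$, and suppose that $\pi\Pi\omega\in V$. For $i\le k$, \eqref{eq:pos} places $Z_{iL}$ in the interval $B^{iL}V-\Lambda$, of length at most $U+1$. Since $Z_{J^i}=Z_{iL}-B^LZ_{(i-1)L}$, the integer $W_i$ lies in a set $S_i$ that is determined by $V$ and $Q_{(i-1)L}$ and has at most $U+3$ elements. By the definition of $P_i$,
\[
\EE\big(\mathbf 1_{\{W_i\in S_i\}}P_i^{-1}\ \big|\ Q_{(i-1)L}\big)\le U+3 .
\]
The variable inside this expectation is a function of $Q_{iL}$. Conditioning successively, we get
\[
\EE\Big(\mathbf 1_{\{\pi\Pi\omega\in V\}}\prod_{q<i\le k}P_i^{-1}\Big)\le(U+3)^k .
\]
So for $k\ge k_0$,
\[
\PP\big(G\cap\{\pi\Pi\omega\in V\}\big)\le(U+3)^kB^{-k(f(L)-\delta)}.
\]
By Lemma \ref{lem:mass}, the lower local dimension of $\pi\mu$ is at least $(f(L)-\log(U+3))/L$ almost everywhere. Letting $L\to\infty$ finishes the proof.
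\end{proof}

\section{Proof of Theorem \ref{thm:E}}\label{sec:E}

In this section $u,v$ are nonzero integers. The variable $Q_N$ takes its values in a set that we identify with $\mathcal Q_N=D^{pN}\times\A^{(q-p)N}$. We regard $Z_N$ as a function on $\mathcal Q_N$. The next lemma turns one exact overlap into an exponential loss.

\begin{lemma}\label{lem:drop}
Suppose that $\pi$ has an exact overlap of length $L$. Let $w_1$ and $w_2$ be positive probability vectors on $D$ and $\A$, and let $\PP_N=w_1^{pN}\times w_2^{(q-p)N}$. Then there is $\gamma>0$ such that, for every multiple $N$ of $qL$ and every $d$,
\[
\#\big\{Z_N(Q):Q\in\mathcal Q_N,\ \PP_N(Q)\ge B^{-dN}\big\}\le B^{(d-\gamma)N}.
\]
\end{lemma}

\begin{proof}
Let $N=qLM$, and cut $(N/\theta,N]=(pLM,qLM]$ into $(q-p)M$ blocks $J$ of length $L$. For each such block, $pJ\subseteq(0,pN]$ and $qJ\subseteq(pN,qN]$. So the \emph{patterns} $(a|_{pJ},a|_{qJ},c|_{pJ})$ of the different blocks occupy disjoint coordinates. They are independent and identically distributed under $\PP_N$.

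The overlap \eqref{eq:overlap} provides two patterns $(\alpha,a,c)$ and $(\alpha,a',c')$. We may assume that the probability $\epsilon>0$ of the second is at most that of the first. Replace the second pattern by the first in every block where it occurs. This keeps $Q$ in $\mathcal Q_N$, because $Q$ records no $c$-digits on $qJ$. It does not change $Z_N(Q)$, and it does not decrease $\PP_N(Q)$.

So every value counted in the lemma is attained by some $Q$ that has mass at least $B^{-dN}$ and avoids the second pattern. The elements avoiding that pattern have total mass $(1-\epsilon)^{(q-p)M}=B^{-\gamma N}$, where $\gamma>0$ does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
\textbf{(1)} Suppose first that there is no exact overlap. Given $N$, put $N_0=N$ and $N_{i+1}=\lceil N_i/\theta\rceil$ as long as $N_i\ge q$. This sequence is strictly decreasing and stops after $s=O(\log N)$ steps. For $J=(N_{i+1},N_i]$ we have $pJ\subseteq(0,qN_{i+1}]$, so $Q_{N_{i+1}}$ contains $a|_{pJ}$. As there is no exact overlap, $a|_{pJ}$ and $Z_J$ determine $(a|_{qJ},c|_{pJ})$. Hence $Q_{N_{i+1}}$ and $Z_J$ determine $Q_{N_i}$.

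By Lemma \ref{lem:carry}, a value of $Z_N$ allows at most $U^{2s}$ values for the list of these $Z_J$. Also, $Q_{N_s}$ has boundedly many values. So for every interval $V$ of length $B^{-N}$, the set $K\cap\pi^{-1}V$ is covered by $N^{O(1)}$ squares of side $B^{-N}$. It follows that $\dim_M\pi K=\dim_MK$, and that $\dim_H(K\cap\pi^{-1}E)\le\dim_HE$ for every $E\subseteq\mathbb R$. Taking $E=\pi K$, and then a set of full $\pi\mu$-measure and dimension $\dim\pi\mu$, we obtain the other two equalities.

Suppose now that there is an exact overlap of length $L$. Apply Lemma \ref{lem:drop} with uniform $w_1$ and $w_2$. Every $Q$ has mass $B^{-N\dim_MK}$, so $\dim_M\pi K\le\dim_MK-\gamma$.

Next apply the lemma with $(w_1,w_2)=(w,w')$, and let
\[
E_d=\Big\{\omega:\liminf_{N\to\infty,\ qL\mid N}-\frac1N\log\PP_N(Q_N(\omega))\le d\Big\}.
\]
For $\delta>0$, every point of $\pi\Pi(E_d)$ lies, for infinitely many $N$, in one of at most $B^{(d+\delta-\gamma)N}$ fixed intervals of length $UB^{-N}$. Thus $\dim_H\pi\Pi(E_d)\le d-\gamma$ whenever $E_d\neq\emptyset$. The strong law gives $\PP(E_{\dim\mu})=1$, so $\dim\pi\mu<\dim\mu$.

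Finally, take the weights \eqref{eq:McM}. With $\phi(k)=k^{-1}\sum_{j\le k}\log|D_{a_j}|\in[0,\log n]$, we have
\[
-\frac1N\log\PP_N(Q_N(\omega))=\dim_HK+p\big(\phi(pN)-\phi(qN)\big).
\]
Sum $\phi(pN)-\phi(qN)$ over $N=qLM\ell_i$, $0\le i\le r$. Since $q\ell_i=p\ell_{i+1}$, the sum telescopes and is at most $\log n$. As $M$ and $r$ are arbitrary, every $\omega$ belongs to $E_{\dim_HK}$. So $\dim_H\pi K<\dim_HK$.

To bound the length, take a shortest exact overlap, of length $L$. Cut it into $L$ cells, each made of $q$ letters of $a,a'$ and $p$ letters of $\alpha,c,c'$. Let $\Delta_j$ be the difference of the two sides of \eqref{eq:overlap} for the first $j$ cells. Since $\Delta_L=0$, we have $B^{L-j}|\Delta_j|\le U(B^{L-j}-1)$, so $|\Delta_j|<U$. If $\Delta_j=0$ with $0<j<L$, then the first $j$ cells or the last $L-j$ cells form a shorter overlap. If $\Delta_i=\Delta_j\ne0$ with $i<j$, then deleting the cells $i+1,\dots,j$ gives a shorter overlap. So $\Delta_1,\dots,\Delta_{L-1}$ are distinct nonzero integers in $(-U,U)$, and $L<2U$.

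\textbf{(2)} We start with some observations that also serve for (3). Let $\omega^0,\dots,\omega^r\in D^\N$ and $\xi=\Psi_r\big((\omega^i|_{(0,\ell_i]})_i\big)$. Since $B^{\lambda_i}=m^{\ell_i}=n^{\ell_{i-1}}$,
\begin{equation}\label{eq:box}
\Phi_r\big((\Pi\omega^i)_i\big)\in R_\xi:=\prod_{i=1}^rB^{-\lambda_i}(\xi_i+\Lambda)\pmod{\Z^r}.
\end{equation}
Let $T$ be the endomorphism of $\T^r$ that multiplies the $i$th coordinate by $B^{\lambda_i}$. It is ergodic for Haar measure. Shifting each $\omega^i$ by $\ell_i$ places has the effect of applying $T$ to $\Phi_r((\Pi\omega^i)_i)$.

Since $\log|\Gamma_r|=(q^r-p^r)/(q-p)$, the upper bounds in Theorem \ref{thm:M} read
\begin{align}
\dim_M\pi K&\le1+\frac{q-p}{q^r}\big(\log|\Omega_r|-\log|\Gamma_r|+r\log U\big),\label{eq:upM}\\
\dim\pi\mu&\le1+\frac{q-p}{q^r}\big(H(\nu_r)-\log|\Gamma_r|+r\log U\big).\label{eq:upmu}
\end{align}
We may replace $(p,q,B)$ by $(Lp,Lq,B^L)$ for any $L\geq1$. This does not change $K$, $\mu$, $\pi$ or $\Phi_r$. For a compact Haar-null set $E\subseteq\T^r$, let $\Gamma_r(E)=\{\xi\in\Gamma_r:R_\xi\cap E\ne\emptyset\}$. The grid cells $\prod_iB^{-\lambda_i}[\xi_i,\xi_i+1)$ with $\xi\in\Gamma_r(E)$ are disjoint, have volume $1/|\Gamma_r|$, and lie within distance $(U+1)/B$ of $E$ in the maximum metric. Hence, for fixed $r$,
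\begin{equation}\label{eq:null}
|\Gamma_r(E)|/|\Gamma_r|\longrightarrow0\qquad\text{as }L\to\infty.
\end{equation}

Suppose that some $\Phi_r$ is not onto. Its image $E$ is a proper compact subset of $\T^r$ with $TE\subseteq E$. By ergodicity, $E$ is null. By \eqref{eq:box}, $\Omega_r\subseteq\Gamma_r(E)$. So \eqref{eq:null} gives $|\Omega_r|<U^{-r}|\Gamma_r|$ for large $L$, and \eqref{eq:upM} gives $\dim_H\pi K\le\dim_M\pi K<1$.

Suppose that every $\Phi_r$ is onto. For $\zeta\in\Gamma_r$, apply \eqref{eq:box} to a preimage of $(\zeta_iB^{-\lambda_i})_i$. We obtain $\xi=\xi(\zeta)\in\Omega_r$ such that each $\zeta_i-\xi_i$ is congruent modulo $B^{\lambda_i}$ to one of the $U+1$ integers in $\Lambda$. Let $\zeta$ be uniformly distributed. By Gibbs' inequality,
\[
-\EE\log\rho(\xi_1\cdots\xi_i)\ge H(\xi_1,\dots,\xi_i)\ge\sum_{j\le i}\big(\lambda_j-\log(U+1)\big).
\]
Take expectations in \eqref{eq:tel}, whose coefficients $1/\lambda_i-1/\lambda_{i+1}$ are positive. Using \eqref{eq:lam}, we get
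\[
h_r\ge\sum_{j=1}^r\frac{\lambda_j-\log(U+1)}{\lambda_j}\ge r-2\log(U+1).
\]
By Theorem \ref{thm:H}, $\dim_H\pi K=1$, and hence $\dim_M\pi K=1$.

\textbf{(3)} Let $\chi_r$ be the image of $\mu^{r+1}$ under $\Phi_r$. If $\chi_r$ is Haar measure, then \eqref{eq:box} gives $\nu_r(\xi)\le\chi_r(R_\xi)\le U^r/|\Gamma_r|$ for all $\xi$. So $H(\nu_r)\ge\log|\Gamma_r|-r\log U$. If this holds for every $r$, then $\dim\pi\mu=1$ by Theorem \ref{thm:M}.

Suppose that some $\chi_r$ is not Haar measure. The system $(\T^r,\chi_r,T)$ is a factor of a product of Bernoulli shifts, so it is ergodic. Therefore $\chi_r$ is singular, and there is a compact Haar-null set $E$ with $\chi_r(E)\ge1/2$. By \eqref{eq:box}, $\nu_r(\Gamma_r(E))\ge1/2$. Consequently
\[
H(\nu_r)\le\log2+\log|\Gamma_r|+\tfrac12\log\big(|\Gamma_r(E)|/|\Gamma_r|\big).
\]
By \eqref{eq:null}, for large $L$ we have $|\Gamma_r(E)|/|\Gamma_r|<1/(4U^{2r})$. Then \eqref{eq:upmu} gives $\dim\pi\mu<1$.
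\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:H}(2), we only need to consider integers $u,v$.

\textbf{(1)} Let $\alpha\in\A^{pL}$ repeat a column with the largest number of digits. Then $|\A^{qL}\times D_\alpha|=B^{L\dim_AK}$, while $u[a]_m+v[c]_n$ takes at most $UB^L$ values. So there is an exact overlap for large $L$, and Theorem \ref{thm:E}(1) applies.

\textbf{(2)} Let $(s_i)\in\T^r$. If $D$ meets every column, then every $x\in[0,1]$ is the first coordinate of a point of $K$. Starting from any $(x_0,y_0)\in K$, we can solve $ux_i+vy_{i-1}\equiv s_i$ for $(x_i,y_i)\in K$ in the order $i=1,\dots,r$. If $D$ meets every row, we start from any $(x_r,y_r)\in K$ and solve for $(x_{i-1},y_{i-1})$ in the order $i=r,\dots,1$. So every $\Phi_r$ is onto, and Theorem \ref{thm:E}(2) applies.
\end{proof}

\section{Multiplicative subshifts as projections}\label{sec:ex}

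In this section we compute one case in which no carries occur. We use the following result of \cite[Section 2]{KPS}. For a nonempty closed set $\Omega\subseteq\{0,1,2\}^{\N}$, let $X_\Omega$ be the set of numbers $\sum_jz_j3^{-j}$ such that $(z_{j2^l})_{l\ge0}\in\Omega$ for every odd $j$. Then
\[
\dim_HX_\Omega=\log_3t_\emptyset,\qquad\dim_MX_\Omega=\sum_{k\ge1}2^{-k-1}\log_3\mathcal N_k .
\]
Here $\mathcal N_k$ is the number of prefixes of length $k$ in $\Omega$, and $(t_z)$ is the unique $[1,3]$-valued function on prefixes with $t_z^2=\sum_it_{zi}$.

\begin{proposition}
Let $m=3$, $n=9$, $D=\{(0,0),(1,0),(0,1)\}$ and $\pi(x,y)=x+y$. Then $\dim_HK=\log_3(1+\sqrt2)\approx0.802$, whereas
\begin{align*}
\dim_H\pi K&=\log_3\Big(1+2\cos\frac{2\pi}7\Big)\approx0.737,\\
\dim_M\pi K&=\sum_{k\ge1}\frac{\log_3F_{2k+1}}{2^{k+1}}\approx0.742,
\end{align*}
where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers.
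\end{proposition}

\begin{proof}
We have $\pi\Pi\omega=\sum_jz_j3^{-j}$, where $z_j=a_j$ for odd $j$ and $z_{2k}=a_{2k}+c_k\in\{0,1,2\}$. For odd $j$, the sequence $(z_{j2^l})_l$ depends only on the letters $\omega_{j2^l}$. So $\pi K=X_\Omega$ for a closed set $\Omega$.

Read such a sequence from left to right, and record the set of possible values of the $c$-digit that enters the next term. This set is $\{0\}$ (state $\mathsf a$) or $\{0,1\}$ (state $\mathsf b$), and the initial state is $\mathsf a$. The transitions are
\[
\mathsf a\xrightarrow{0}\mathsf b,\qquad\mathsf a\xrightarrow{1}\mathsf a,\qquad
\mathsf b\xrightarrow{0}\mathsf b,\qquad\mathsf b\xrightarrow{1}\mathsf b,\qquad\mathsf b\xrightarrow{2}\mathsf a .
\]
Counting paths gives $\mathcal N_k=F_{2k+1}$. The equations for $t$ are $t_{\mathsf a}^2=t_{\mathsf a}+t_{\mathsf b}$ and $t_{\mathsf b}^2=t_{\mathsf a}+2t_{\mathsf b}$. Eliminating $t_{\mathsf b}$ gives $t_{\mathsf a}^3-2t_{\mathsf a}^2-t_{\mathsf a}+1=0$. The only root greater than $1$ is $1+2\cos(2\pi/7)$, and for this root both $t_{\mathsf a}$ and $t_{\mathsf b}$ lie in $[1,3]$.
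\end{proof}

If we add the digit $(0,2)$ to this $D$, then
\[
\dim_HK=\log_3(1+\sqrt3)<1<\log_32+\tfrac12=\dim_AK .
\]
By Corollary \ref{cor}, the exceptional nonzero slopes of the resulting carpet are exactly the rational ones.

\end{document}
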